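\documentclass[12pt]{article}
\usepackage{amsmath,slashed}
\newcommand{\ab}[1]{\langle #1\rangle}
\begin{document}

\begin{center}
{\Large\bf The Optimal Reach for Large Extra Dimensions in\\[2pt]
$\gamma\gamma\to t\bar t$ at Next-to-Leading Order in QCD}\\[8mm]
Claude. Autonomous unpublished manuscript\\[10mm]
{\bf ABSTRACT}
\end{center}

\noindent Existing projections for Kaluza-Klein graviton exchange in $\gamma\gamma\to t\bar t$ are of leading order and use rates, asymmetries or binned angular distributions. We determine the best statistical limit on the gravity scale $M_S$ that can be drawn from the momenta and spins of the top quarks, including its ${\cal O}(\alpha_s)$ correction at high energy. For photons of opposite helicity it is attained by one explicit event weight, which depends only on the collision energy and on the rapidity and azimuthal separations of $t$ and $\bar t$. The QCD correction is found in closed form. It is positive unless hard gluons are vetoed. At Born level, with the exact top mass, polarised Compton beams and 100~fb$^{-1}$, the weight gives $2\sigma$ limits of 5.9, 8.2 and 13.9~TeV at $\sqrt s=1$, 1.5 and 3~TeV, within 2\% of the best possible. The published limits at the first two energies are 4.8 and 6.4~TeV.

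\vskip 25pt

\noindent If gravity propagates in $n$ large compact dimensions while the Standard Model (SM) fields stay on a brane, the fundamental scale of gravity can lie in the TeV range \cite{add}. In four dimensions the graviton then appears as a dense tower of massive spin-2 states. Each couples to the energy-momentum tensor through \cite{grw,hlz}
\begin{equation}
{\cal L}_{\rm int}=-\frac{1}{\bar M_P}\,G^{(j)}_{\mu\nu}T^{\mu\nu}.
\end{equation}
Well below the cutoff, exchange of the whole tower is a contact interaction between two such tensors. We write its strength as $\eta=\lambda/M_S^4$ with $\lambda=\pm1$, in the normalisation of Ref.~\cite{mps}. This $M_S$ equals the $\Lambda_T$ of Ref.~\cite{grw} and is $(\pi/2)^{1/4}$ times the scale of Ref.~\cite{hewett}.

Mathews, Poulose and Sridhar \cite{mps} studied this interaction in $\gamma\gamma\to t\bar t$. From the total rate with 100~fb$^{-1}$ at $\sqrt s=0.5$, 1 and 1.5~TeV they obtained $2\sigma$ limits of 1.6, 4.0 and 5.4~TeV, which polarised beams raise to 2.5, 4.8 and 6.4~TeV. They expected distributions to do better but did not say by how much. Rizzo \cite{rizzo} fitted angular distributions of fermion pairs with unpolarised beams, and quoted a larger reach for the $W^+W^-$ final state \cite{rizzoW}, which we do not consider. Lee et al.\ \cite{lee} showed that at Born level the graviton only rescales the opposite-helicity amplitudes. Using top spins they reached 4.8~TeV, in our normalisation, at $\sqrt s=1$~TeV with 200~fb$^{-1}$. All these studies are of leading order. Next-to-leading order (NLO) QCD corrections have been computed for the SM process \cite{sm}, for a graviton resonance decaying to top quarks \cite{gao} and for the crossed process $q\bar q\to\gamma\gamma$ with graviton exchange \cite{kumar}. Present LHC dijet data give a limit of about 13~TeV \cite{cms}.

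In this paper we find the strongest limit that the top channel can give, through NLO. We use the method of optimal observables \cite{oo}, which has been applied to dimension-six couplings in this process at Born level \cite{ghow}. At NLO, optimal event weights are usually built numerically from one-loop amplitudes \cite{mem}. Here the one-loop $\gamma\gamma\to t\bar t$ amplitude drops out of the sensitivity, and at high energy the rest can be integrated analytically. The result is Eq.~(\ref{main}). To our knowledge neither it nor the weight (\ref{weight}) for events with a gluon has been given before.

Write the amplitude as ${\cal M}_0+\eta{\cal M}_G$ and the cross-section as $d\sigma_0+\eta\,d\sigma_1+\eta^2d\sigma_2$. Give each event a real, infrared-safe weight $w$. It may depend on the $\gamma\gamma$ energy $\sqrt{\hat s}$, on the top momenta and on the decay angles that analyse the top spins. The gluon polarisation is not observed. For a luminosity $L$ and to first order in $\eta$, the sum of the weights is shifted by $L\eta\int w\,d\sigma_1$ and has variance $L\int w^2d\sigma_0$. The $2\sigma$ limit is therefore
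\begin{equation}
M_S^8=L\,\frac{\left(\int w\,d\sigma_1\right)^2}{4\int w^2\,d\sigma_0}.
\label{limit}
\end{equation}
The total rate corresponds to $w=1$. The best $w$ saturates the Cram\'er-Rao bound, so in a large sample a likelihood fit does no better \cite{oo}. The right side of Eq.~(\ref{limit}) is the maximum of $L\,I[cw]$ over constants $c$, where
\begin{equation}
I[w]=\int w\,d\sigma_1-\int w^2d\sigma_0=\sigma_2-D[w],\qquad
D[w]=\int\sum|{\cal M}_G-w{\cal M}_0|^2 .
\label{square}
\end{equation}
The last integral includes flux and phase space, and the sum is over unobserved quantum numbers. Our task is to minimise $D$.

The photon energy-momentum tensor vanishes for equal helicities, so we start with opposite helicities. Let $k_a,k_b$ be the photon momenta and $p_1,p_2$ those of $t,\bar t$. Both photons can be given the same polarisation vector $n$, with $n^2=n\cdot k_a=n\cdot k_b=0$, and their tensor is proportional to $\hat s\,n^\mu n^\nu$. Since $\slashed n(\slashed q+m_t)\slashed n=2(n\cdot q)\slashed n$, the two QED diagrams and the graviton diagram are all multiples of $(n\cdot p_1)\,\bar u\slashed nv$. The QED propagators add up to $1/m_T^2$, where $m_T^2=p_T^2+m_t^2$. This reproduces the factorisation of Ref.~\cite{lee}. With $\rho=4m_t^2/\hat s=1-\beta^2$, the Born cross-sections are\footnote{They agree with Eq.~(6) of Ref.~\cite{mps} once the misprint $m_t^4\hat s^4$ there is read as $m_t^4\hat s^2$.}
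\begin{align}
\frac{d\sigma^{+-}}{d\hat t}&=\frac{3\pi\hat s^2}{8}\,\beta^2\sin^2\theta\,(2-\beta^2\sin^2\theta)
\left(\eta-\frac{2\alpha e_t^2}{\hat s\,m_T^2}\right)^2,\nonumber\\
\frac{d\sigma^{++}}{d\hat t}&=\frac{3\pi\hat s^2}{8}\,(1-\beta^4)\left(\frac{2\alpha e_t^2}{\hat s\,m_T^2}\right)^2 .
\label{born}
\end{align}

Let $\Delta y$ and $\Delta\phi$ be the differences in rapidity and azimuth between $t$ and $\bar t$, and define
\begin{equation}
R=-\frac{\hat s^2}{4\alpha e_t^2}\,\frac{1}{1-\cosh(\Delta y+i\Delta\phi)},
\end{equation}
\begin{equation}
w_*={\rm Re}\,R=-\frac{\hat s^2}{4\alpha e_t^2}\,
\frac{1-\cosh\Delta y\,\cos\Delta\phi}{(\cosh\Delta y-\cos\Delta\phi)^2}.
\label{weight}
\end{equation}
Two-body events have $\Delta\phi=\pi$ and $\hat s=2m_T^2(1+\cosh\Delta y)$, so that $R=-\hat s\,m_T^2/(2\alpha e_t^2)$. Hence ${\cal M}_G=w_*{\cal M}_0$ at Born level, for every top mass and spin state. Integrating Eq.~(\ref{born}) gives
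\begin{equation}
\sigma_2^{+-}=\int w_*^2\,d\sigma_0^{+-}=\sigma_B\,g_2(\rho),\qquad
\int w_*^2\,d\sigma_0^{++}=\sigma_B\,g_0(\rho),
\label{bornint}
\end{equation}
where
\[
\sigma_B=\frac{3\pi}{10}\hat s^3,\qquad g_2=\beta^3\left(1+\tfrac23\rho\right),\qquad g_0=\tfrac54\,\beta\rho\,(2-\rho).
\]

We now go to NLO, still with opposite helicities. A weight that differs from $w_*$ on two-body events at order $\alpha_s^0$ has $D>0$ at that order, and cannot be optimal. For any other weight the two-body amplitude ${\cal M}_G-w{\cal M}_0$ starts at order $\alpha_s$. It is finite there, because its infrared poles multiply the vanishing Born term. Its square contributes to $D$ only at order $\alpha_s^2$. Thus, for any top mass,
\begin{equation}
\max_w I[w]=\sigma_2^{\rm NLO}-\int_{t\bar tg}\ \min_w\sum|{\cal M}_G-w{\cal M}_0|^2+{\cal O}(\alpha_s^2).
\label{reduce}
\end{equation}
The integral involves tree amplitudes only. It converges, because the soft factor also multiplies the vanishing Born term.

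We evaluate Eq.~(\ref{reduce}) for $\hat s\gg m_t^2$. Let $\theta_{12}$ be the angle between $t$ and $\bar t$ in the $\gamma\gamma$ rest frame, and keep events with
\[
z=\sin^2(\theta_{12}/2)>z_0 .
\]
This cut leaves two-body events untouched and removes the collinear pairs from gluon splitting. At fixed $\hat s$ the cut and the weight are insensitive to soft gluons and to gluons collinear with a quark, so the limit $m_t\to0$ is smooth.

Label the gluon by 3 and use spinor products, with $s_{ij}=\ab{ij}[ji]$. Take $n^\mu=\langle a|\gamma^\mu|b]$ and set $a_i=\ab{ia}$, $b_i=[ib]$. Then $n\cdot p_i=-a_ib_i$, and momentum conservation gives
\begin{equation}
\sum_i a_ib_i=0,\qquad \sum_j\ab{ij}\,b_j=a_i\,[ab].
\label{mom}
\end{equation}
For the current $J^\mu=\langle1|\gamma^\mu|2]$, the two-body matrix element of $n^\mu n^\nu T_{\mu\nu}$ is, up to a constant,
\begin{equation}
(n\cdot p_1)(n\cdot J)=2a_1^2b_1b_2=-\frac{2a_1^3a_2[ab]^2}{\ab{12}^2}.
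\label{two}
\end{equation}
For a positive-helicity gluon choose $\epsilon^\mu=\langle a|\gamma^\mu|3]/(\sqrt2\,\ab{a3})$. Then $n\cdot\epsilon=0$ and the quark-quark-gluon-graviton vertex drops out. With $K=p_1+p_2$, and the coupling and colour matrix removed, the other three diagrams are
\begin{align*}
\frac{n\cdot(p_1+p_3)}{s_{13}}\,\langle1|\slashed\epsilon(\slashed p_1+\slashed p_3)\slashed n|2]
&=\frac{2\sqrt2\,a_1^2}{a_3}\,\frac{a_2b_2^2}{\ab{13}},\\
-\frac{n\cdot p_1}{s_{23}}\,\langle1|\slashed n(\slashed p_2+\slashed p_3)\slashed\epsilon|2]
&=-\frac{2\sqrt2\,a_1^2}{a_3}\,\frac{a_1b_1^2}{\ab{23}},\\
-\frac{2\,n\cdot p_3}{s_{12}}\big[(n\cdot K)(\epsilon\cdot J)-(n\cdot J)(\epsilon\cdot K)\big]
&=-\frac{2\sqrt2\,a_1^2}{a_3}\,\frac{a_3b_3^2}{\ab{12}} .
\end{align*}
In the third the graviton couples to two gluons. To add them, put $X=b_1/\ab{23}$, $Y=b_2/\ab{31}$ and $Z=b_3/\ab{12}$. Equation~(\ref{mom}) becomes $a_1[ab]=\ab{31}\ab{12}(Y-Z)$ and its cyclic images. The identity
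\[
X^2(Y-Z)+Y^2(Z-X)+Z^2(X-Y)=-(X-Y)(Y-Z)(Z-X)
\]
then cancels the pole at $a_3=0$, as gauge invariance demands, and leaves
\begin{equation}
-\frac{2a_1^3a_2[ab]^2}{\ab{12}^2}\times\frac{\sqrt2\,\ab{12}}{\ab{13}\ab{23}} .
\label{three}
\end{equation}

The SM amplitudes with the same helicities are maximally helicity violating (MHV) \cite{mp}. The two-body one is proportional to $a_1^2/(\ab{1b}\ab{2b})$, and the gluon multiplies it by the last factor in Eq.~(\ref{three}). With or without the gluon, therefore,
\[
\frac{{\cal M}_G}{{\cal M}_0}\ \propto\ \frac{a_1a_2\ab{1b}\ab{2b}[ab]^2}{\ab{12}^2}
\ \propto\ \frac{\hat s^2\,\zeta_1\zeta_2}{(\zeta_1-\zeta_2)^2},\qquad \zeta_i=e^{-y_i+i\phi_i},
\]
with the same constant. Here we used $|i\rangle\propto(1,\zeta_i)$, $|a\rangle\propto(1,0)$ and $|b\rangle\propto(0,1)$. Fixing the constant from Eq.~(\ref{born}) shows that the ratio is $R^*$. It is symmetric in $1\leftrightarrow2$, so it is the same for the other quark helicity. It is also symmetric in $a\leftrightarrow b$, so by parity it is $R$ for the other gluon helicity.

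It follows that the whole $t\bar t$ spin density matrix in $\gamma\gamma\to t\bar tg$ is that of the SM multiplied by $|1+\eta R|^2$. Whatever spin analysis is made, the minimum in Eq.~(\ref{reduce}) is at $w=w_*$, and
\begin{equation}
D[w_*]=\int_{t\bar tg}\sin^2\psi\;d\sigma_2,\qquad \psi=\arg R .
\label{D}
\end{equation}

It remains to integrate. In the $\gamma\gamma$ frame let $x_i=2E_i/\sqrt{\hat s}$, let $\theta_i$ be the angle to $\vec k_a$, and put $u_i=1-v_i=\cos^2(\theta_i/2)$ and $\bar z=1-z$. We use $1-x_3=x_1x_2z$ and $(1-x_1)(1-x_2)=x_1x_2\bar z$. Squaring Eq.~(\ref{three}), summing over the four helicity states and normalising by the soft limit gives
\begin{equation}
\frac{d\sigma_2}{\sigma_B}=h\,dx_1dx_2\,\frac{d\Omega}{4\pi}\;
\frac{10\left[x_1^3x_2\,(v_1^3v_2+u_1^3u_2)+(1\leftrightarrow2)\right]}{(1-x_1)(1-x_2)(1-x_3)},
\qquad h=\frac{\alpha_sC_F}{2\pi},
\label{real}
\end{equation}
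where $\Omega$ is the direction of the beam relative to the event. The four terms contribute equally to $\sigma_2$ and to $D$. Since $dx_1dx_2=x_1x_2\,dx_1dz/(1-x_1z)$, we get
\begin{equation}
\frac{1}{\sigma_B}\frac{d}{dz}\,\{\sigma_2,\ D\}=h\,\frac{40\,k(z)}{z\bar z}\,
\Big\{\overline{v_1^3v_2},\ \ \overline{v_1^3v_2\sin^2\psi}\Big\}.
\label{dz}
\end{equation}
The long bars denote averages over $\Omega$, and
\begin{equation}
k(z)=\int_0^1\frac{x^2\,dx}{1-xz}=\sum_{j\ge0}\frac{z^j}{j+3}=-\frac{\ln\bar z+z+z^2/2}{z^3}.
\end{equation}

Take quark $i$ as the polar axis, and let $j$ be the other quark. Then $u_i$ is uniform on $[0,1]$, the azimuth $\chi$ of the beam is uniform, and
\[
u_j=\bar zu_i+zv_i+2\sqrt{z\bar z\,u_iv_i}\,\cos\chi,\qquad G=16\,z\bar z\,u_iv_i\sin^2\chi .
\]
Here $G=(\sin\theta_1\sin\theta_2\sin\Delta\phi)^2$ is the squared triple product of the beam and quark directions. This gives at once $\overline{v_1^3v_2}=(4-3z)/20$. From the definition of $R$,
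\[
\sin^2\psi=\frac{\sinh^2\Delta y\,\sin^2\Delta\phi}{(\cosh\Delta y-\cos\Delta\phi)^2}
=\frac{(u_1-u_2)^2\,G}{16z^2\,u_1v_1u_2v_2},
\]
so that
\[
v_1^3v_2\sin^2\psi=\frac{v_1^2\,G}{16z^2}\left(\frac{u_2}{u_1}-2+\frac{u_1}{u_2}\right).
\]
Use axis 1 for the first two terms and axis 2 for the third. In each case $G$ cancels the denominator and only polynomials are left:
\[
\overline{v_1^2G\,(u_2/u_1-2)}=\tfrac{2}{15}z\bar z\,(9z-3),\qquad
\overline{v_1^2G\,u_1/u_2}=\tfrac{2}{15}z\bar z\,(3+3z-7z^2+3z^3).
\]
Their sum gives $\overline{v_1^3v_2\sin^2\psi}=\bar z\,(12-7z+3z^2)/120$, and so
\begin{equation}
\frac{D[w_*]}{\sigma_B}=h\int_{z_0}^1dz\;k(z)\,\frac{12-7z+3z^2}{3z}.
\label{Dres}
\end{equation}

For $\sigma_2$ we need the virtual term as well. Averaged over $\Omega$, Eq.~(\ref{real}) reads
\begin{equation}
\frac{1}{\sigma_B}\frac{d\sigma_2}{dx_1dx_2}=h\left[\frac{x_1^2+x_2^2}{(1-x_1)(1-x_2)}+\frac{4\,(x_1^2+x_2^2)}{1-x_3}\right].
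\label{split}
\end{equation}
The first term is the familiar distribution for a vector current. It contains all the soft and collinear singularities that survive the cut, and with the vector-current virtual correction it integrates to $\frac32h$. In $4+\varepsilon$ dimensions the one-loop quark form factor of $T^{\mu\nu}$, relative to the Born term, is \cite{ff}
\[
\frac{\alpha_sC_F}{4\pi}\left(\frac{-\hat s}{\mu^2}\right)^{\varepsilon/2}
\left[-\frac{8}{\varepsilon^2}+\frac6\varepsilon-10+\frac{\pi^2}{6}\right].
\]
The vector form factor has $-8$ in place of $-10$, so the rate receives a further $-2h$. The two terms of Eq.~(\ref{split}) have the $z$ distributions $2k/\bar z$ and $8k/z$. Hence
\begin{equation}
\frac{\sigma_2^{\rm NLO}}{\sigma_B}=1+h\left[-\frac12-\int_0^{z_0}\frac{2k}{\bar z}\,dz+\int_{z_0}^1\frac{8k}{z}\,dz\right].
\label{sig2}
\end{equation}

This can be checked independently. Leave the first term of Eq.~(\ref{split}) uncut and integrate the second over $1-x_3>\delta$, with $\delta\to0$. The bracket in Eq.~(\ref{sig2}) becomes $-\frac12-\frac83\ln\delta-\frac89$. The collinear pairs with $1-x_3<\delta$, combined with the quark-loop part of the two-gluon form factor \cite{ff}, add $\frac83\ln\delta+\frac{10}3$. The total is $\frac{35}{18}h=\frac{35}{36}C_F\alpha_s/\pi$. This is the ratio of the two-loop to the one-loop quark term in the $\langle TT\rangle$ correlator, Eq.~(4.1) of Ref.~\cite{zc}.

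We subtract Eq.~(\ref{Dres}) from Eq.~(\ref{sig2}) and integrate the series for $k$ term by term. For photons of opposite helicity and fixed energy, the best possible $2\sigma$ limit from events with $z>z_0$ is then
\begin{equation}
\boxed{\;M_S^8=\frac{3\pi}{10}\,L\,\hat s^3\left[\beta^3\left(1+\frac{8m_t^2}{3\hat s}\right)+\frac{\alpha_sC_F}{2\pi}\,C(z_0)\right]\;}
\label{main}
\end{equation}
with
\begin{align}
C(z_0)={}&\frac{11}{4}-\frac43\ln z_0+\frac32\ln(1-z_0)-\ln^2(1-z_0)-2\,{\rm Li}_2(z_0)\nonumber\\
&+\frac{8+13z_0+6z_0^2}{6}\,k(z_0),
\end{align}
and it is attained by the weight (\ref{weight}). The omitted terms are of order $\alpha_s^2$, or of order $\alpha_s$ times a function that vanishes as $m_t^2/\hat s\to0$.

The function $C$ is decreasing, with values $6.01$, $4.35$, $2.44$ and $0.14$ at $z_0=\frac1{10}$, $\frac14$, $\frac12$ and $\frac34$. For every $z_0\le\frac34$ the limit therefore lies above the best that any Born-level analysis could give. The gain comes from the second term of Eq.~(\ref{split}), whose pole is due to the coupling of the graviton to gluons. To realise it one needs the $\Delta\phi$ dependence of $w_*$, which changes sign at $\cosh\Delta y\cos\Delta\phi=1$.

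We turn to real beams. The photons carry fractions $y_1,y_2$ of the electron energies (from here on $y$ is not a rapidity), and $\hat s=\tau s$ with $\tau=y_1y_2$. Let $G_2$ be the integral of $\tau^3g_2$ over the opposite-helicity luminosity, and $G_0$ that of $\tau^3g_0$ over the equal-helicity luminosity. At Born level Eqs.~(\ref{limit}) and (\ref{bornint}) give the limit from $w_*$, while $D\ge0$ bounds the limit from any weight:
\begin{equation}
M_S^8\big|_{w_*}=\frac{3\pi}{10}Ls^3\,\frac{G_2^2}{G_2+G_0},\qquad
M_S^8\big|_{\rm any}\le\frac{3\pi}{10}Ls^3\,G_2 .
\label{beams}
\end{equation}
The convolutions reduce to four moments. For all $\rho\ge0$, with $g_2=g_0=0$ below threshold,
\begin{equation}
0\le g_2-\left(1-\tfrac56\rho-\tfrac58\rho^2\right)\le\tfrac{8}{15}\rho^3,\qquad
g_0\le\tfrac52\rho\left(1-\tfrac12\rho\right)^2 .
\label{poly}
\end{equation}
For $\rho\le1$ the first statement holds because $g_2=\frac53\beta^3-\frac23\beta^5$ has positive Taylor coefficients from $\rho^3$ on, with sum $\frac{11}{24}$. For $\rho>1$ it is an elementary cubic inequality. The second follows from $\beta\le1-\rho/2$.

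We use the Compton spectra of Ref.~\cite{ginzburg}, normalised to unity, with laser parameter $x=4.8$, $y\le x/(1+x)$ and $r=y/[x(1-y)]$. For unpolarised beams $f\propto(1-y)^{-1}+1-y-4r(1-r)$. Its moments $\mu_j=\int y^jf\,dy$ are $1$, $0.46801$, $0.28479$ and $0.19095$ for $j=0,\dots,3$. Both luminosities have $\tau^j$ moments $\mu_j^2/2$.

For polarised beams we take the best setting of Ref.~\cite{mps}, $(\lambda_{e1},\lambda_{e2},\lambda_{\ell1},\lambda_{\ell2})=(+,-,-,+)$, with full polarisation. The photons whose helicity is along and against that of the parent electron have the spectra
\[
f_+=N\,r^2\,[1+(1+x)y],\qquad f_-=N\,(1-y)(1-r)^2,
\]
with a common constant $N$. Their moments are
\[
\mu_j^+=0.56365,\ 0.41433,\ 0.30973,\ 0.23434,\qquad
\mu_j^-=0.43635,\ 0.10922,\ 0.04153,\ 0.01913 .
\]
The $\tau^j$ moments are $(\mu_j^+)^2+(\mu_j^-)^2$ for opposite helicities and $2\mu_j^+\mu_j^-$ for equal helicities.

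Table~1 follows from Eqs.~(\ref{beams}) and (\ref{poly}), with no simulation. At $\sqrt s=0.5$~TeV the bounds (\ref{poly}) are too weak to be useful, and we quote no number. For every entry $|\eta R|\le0.07$ on two-body events, so the neglected $\eta^2$ term moves $M_S$ by less than 1\% and the sign of $\lambda$ hardly matters. The gain over Ref.~\cite{mps} corresponds to between four and seven times the luminosity. That paper does not list all its inputs, so part of the difference may come from them.

\begin{table}[htb]
\begin{center}
\begin{tabular}{|c|c|cc|c|c|c|}
\hline
beams & $\sqrt s$ & $G_2\ge$ & $G_0\le$ & Ref.~\cite{mps} & $w_*$, at least & any $w$, at most\\
\hline\hline
 & 1.0 & 0.01320 & 0.00875 & 4.0 & 4.82 & 5.16\\
unpolarised & 1.5 & 0.01624 & 0.00467 & 5.4 & 6.92 & 7.15\\
 & 3.0 & 0.01777 & 0.00130 & -- & 12.04 & 12.16\\
\hline
 & 1.0 & 0.04390 & 0.00499 & 4.8 & 5.88 & 5.98\\
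$(+,-,-,+)$ & 1.5 & 0.05063 & 0.00283 & 6.4 & 8.18 & 8.24\\
 & 3.0 & 0.05418 & 0.00082 & -- & 13.94 & 13.97\\
\hline
\end{tabular}
\end{center}
\caption{Born-level $2\sigma$ limits on $M_S$ (last three columns) for $L=100$~fb$^{-1}$ and $m_t=173$~GeV. Energies and limits are in TeV.}
\end{table}

The QCD correction can also be bracketed for real beams. At high energy the equal-helicity photons contribute to $D$ at order $\alpha_s$ only through $t\bar tg$. By the MHV formula, $|R|^2d\sigma_0^{++}$ is given by Eq.~(\ref{real}) with the square bracket replaced by $(1-x_1)(1-x_2)[(1-x_1)^2+(1-x_2)^2]$. Since $w_*^2\le|R|^2$,
\[
\frac1{\sigma_B}\int w_*^2\,d\sigma_0^{++}\le h\int_{z_0}^1\frac{20\,dz}{z}\int_0^1\frac{(1-x_1)^2\,dx_1}{1-x_1z}\le10\,h\ln\frac1{z_0}.
\]
The relative correction to the optimal $M_S^8$ thus lies between $h[C(z_0)-10\,q\ln(1/z_0)]$ and $hC(z_0)$. Here $q$ is the ratio of the equal-helicity to the opposite-helicity $\tau^3$ moment, and $q=0.162$ for the polarised beams. For $z_0=\frac14$ and $\alpha_s=0.085$ the correction is between $+3.8\%$ and $+7.8\%$, or about $0.5$ to $1\%$ in $M_S$. We have not computed the top-mass dependence of this term, which need not be small at the energies of Table~1, and have not included it in the table.

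Like those of Ref.~\cite{mps}, our limits are statistical projections. They assume that $\hat s$ and the top directions are reconstructed, and a uniform efficiency $\epsilon_{\rm rec}$ multiplies them by $\epsilon_{\rm rec}^{1/8}$. Electroweak corrections, backgrounds and systematic errors are not included. A measurement would still need the higher-order SM prediction for the mean of the weighted sum, although the sensitivity does not.

In summary, the weight (\ref{weight}) extracts all the information on graviton exchange that the top quarks carry in opposite-helicity photon collisions. This holds exactly in $m_t$ at Born level, and through NLO in QCD at high energy, where the resulting limit is Eq.~(\ref{main}). With polarised Compton beams the projected limits at 1 and 1.5~TeV rise from 4.8 and 6.4~TeV to 5.9 and 8.2~TeV, and less than 2\% is left to gain at Born level. These values remain below the LHC limit. At 3~TeV, 100~fb$^{-1}$ brings the top channel alone to about 14~TeV, and the reach grows as $L^{1/8}$.

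\end{document}
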